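\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ord}{ord}
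\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\title{The $p$-adic local-global principle for equidissections of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectrum of a polygon is the set of integers $n$ for which it can be cut into $n$ triangles of equal area. The problem of finding it goes back to Monsky's theorem on the square. We define equidissections in the $p$-adic symplectic plane and prove that they determine the spectrum of every polygon with algebraic vertices, up to a finite set. In particular, the spectrum consists of all but finitely many multiples of a single integer. We compute this integer for all polygons with rational vertices and for all algebraic trapezoids. The latter extends a theorem of Jepsen and Monsky to every degree and removes its hypothesis on the conjugates.
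\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-equidissection} of a polygon $P$ is a decomposition of $P$ into $n$ triangles of equal area with disjoint interiors. The \emph{spectrum} $\Spec(P)$ is the set of $n$ for which one exists. The subject began in 1970, when Monsky \cite{Monsky} used a $2$-adic valuation to show that the spectrum of the square is the set of even numbers. Its central problem, studied systematically by Kasimatis and Stein \cite{KasSte}, is to find the spectrum of a given polygon.

Valuations have produced many restrictions on the spectrum. There are no odd equidissections of centrally symmetric polygons \cite{Monsky2} or, more generally, of balanced polygons. The latter was conjectured by Stein, proved for rational dissections by Rudenko \cite{Rudenko}, and recently proved in full by Krachun \cite{Krachun}. Constructions which match the restrictions are known for special families, such as regular polygons \cite{Kasimatis}, rational trapezoids \cite{KasSte}, and certain kites and darts \cite{DenPra,JSH}. The following result, in which $T(a)$ is a trapezoid whose parallel sides have ratio $a>0$, is the closest precedent of our work that we know.

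\begin{theorem}[{Quadratic and cubic trapezoids, Jepsen--Monsky \cite{JepMon}}]\label{thm:JM}
Let $a$ be algebraic of degree $2$ or $3$, and suppose that all its conjugates have positive real part. If $n$ is large enough, then $n\in\Spec(T(a))$ if and only if $n/(1+a)$ is an algebraic integer.
\end{theorem}

The ``only if'' part holds for all $a$ and $n$, see Abrams--Pommersheim \cite{AbrPom}. In this paper we obtain a description of this kind for every polygon with algebraic vertices.

Our approach has a parallel in the work of Crespo and Pelayo \cite{CrePel} on the Jaynes-Cummings model. They keep the formulas which define a real symplectic object and read them over $\Qp$. The inequalities which bound the image of the real system then disappear, and only arithmetic conditions remain. We do the same with the form $\dd x\wedge\dd y$ and the map which sends a triangulated disc to the list of its areas. This gives a notion of $p$-adic equidissection, whose existence can be studied one prime at a time. We then show that the $p$-adic solutions can be assembled into a real one. We take from \cite{CrePel} the language of $p$-adic symplectic geometry, but none of its theorems is needed in the proofs.

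\subsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:main} contains the main statements.
\item Section \ref{sec:fillings} defines fillings of a polygon over an arbitrary ring.
\item Section \ref{sec:padic} studies fillings in the $p$-adic plane.
\item Section \ref{sec:global} builds real equidissections from $p$-adic ones and proves the main theorems.
\item Appendix \ref{app:trap} proves an auxiliary statement on trapezoids, which involves only archimedean places and gives no control on the number of triangles.
\end{itemize}

\section{Main results}\label{sec:main}

A \emph{polygon} $P$ is the compact region bounded by a simple closed polygonal curve in $\R^2$, with vertices $q_1,\ldots,q_m$ in counterclockwise order. It is \emph{algebraic} if their coordinates lie in a number field $K\subset\R$. Over any commutative ring we write
\[\omega((x,y),(x',y'))=xy'-x'y,\qquad \area(q_1,\ldots,q_m)=\sum_{i=1}^m\omega(q_i,q_{i+1}),\]
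with $q_{m+1}=q_1$. Thus, throughout the paper, \emph{area} means twice the signed Euclidean area.

A real triangle of area $k\in\Z_{>0}$ can be cut into $k$ triangles of area $1$, and the $p$-adic closure of $\Z_{>0}$ is $\Zp$. This motivates the following definition.

\begin{definition}\label{def:padic}
Let $p$ be a prime number and let $\sigma:K\to\Qpbar$ be an embedding. A \emph{$p$-adic $n$-equidissection of $P$ at $\sigma$} is a triangulated disc with $m$ boundary vertices, together with a map from its vertices to $(\Qpbar)^2$, such that the boundary vertices go in order to $\sigma(q_1),\ldots,\sigma(q_m)$ and the area of each triangle lies in $n^{-1}\sigma(\area(P))\Zp$.
\end{definition}

\begin{theorem}[Local-global principle for equidissections]\label{thm:main}
Let $P$ be an algebraic polygon. There is a positive integer $d(P)$ for which the following statements hold.
\begin{enumerate}
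\item $P$ has a $p$-adic $n$-equidissection for every $p$ and every $\sigma$ if and only if $d(P)$ divides $n$ (Corollary \ref{cor:d}).
\item Every element of $\Spec(P)$ is a multiple of $d(P)$ (Proposition \ref{prop:necessary}).
\item Every sufficiently large multiple of $d(P)$ belongs to $\Spec(P)$ (Theorem \ref{thm:sufficient}).
\end{enumerate}
\end{theorem}

A \emph{diagonal triangulation} is a triangulation by diagonals of a convex $m$-gon with vertices $1,\ldots,m$. To each of its triangles $i<j<k$ we attach the \emph{area fraction} $\area(q_i,q_j,q_k)/\area(P)$, which may be zero or negative if $P$ is not convex. Let $d_0(P)$ be the least positive integer $n$ with the following property: for each finite place of $K$ there is a diagonal triangulation whose area fractions, multiplied by $n$, are all integral at that place.

\begin{theorem}[Value of $d(P)$]\label{thm:value}
Let $P$ be an algebraic polygon.
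\begin{enumerate}
\item The quotient $d(P)/d_0(P)$ is a squarefree integer. It is prime to $p$ if all places of $K$ above $p$ have residue field $\F_p$.
\item If $P$ has rational vertices, then
\[d(P)=\gcd_{\tcal}\big(\text{least common denominator of the area fractions of }\tcal\big),\]
where $\tcal$ runs over the diagonal triangulations.
\end{enumerate}
\end{theorem}

\begin{theorem}[Spectrum of algebraic trapezoids]\label{thm:trapezoid}
Let $a>0$ be any algebraic number. If $n$ is large enough, then $n\in\Spec(T(a))$ if and only if $n/(1+a)$ is an algebraic integer.
\end{theorem}

For example, $\Spec(T(\sqrt2))$ contains all large integers. If the two diagonals of a rational quadrilateral cut off fractions of its area with reduced denominators $r$ and $s$, then $d(P)=\gcd(r,s)$. For the square this gives Monsky's value $2$.

\begin{remark}
We give no bound for the finite set of exceptions in Theorem \ref{thm:main}. This set can be non-empty, since $1\in\Spec(P)$ only for triangles. For a general algebraic polygon, $d(P)$ is characterized by Theorem \ref{thm:main}(1), but we do not give a closed formula for the squarefree factor in Theorem \ref{thm:value}(1).
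\end{remark}

\section{Fillings in the symplectic plane over a ring}\label{sec:fillings}

Let $R$ be a commutative ring and let $A\subset R$ be an additive subgroup. In the spirit of the tiling groups of Conway and Lagarias \cite{ConLag}, let $G_A(R)$ be the group with generators $[u]$, for $u\in R^2$, and relations
\[[u][w]=[u+w]\quad\text{whenever }\omega(u,w)\in A.\]
In particular $[0]=1$ and $[-u]=[u]^{-1}$. A \emph{loop} is a finite cyclic sequence $\gamma=(q_1,\ldots,q_m)$ in $R^2$, and its \emph{word} is $[q_2-q_1]\cdots[q_1-q_m]$.

\begin{definition}
A loop is \emph{$A$-fillable over $R$} if its word is trivial in $G_A(R)$.
\end{definition}

The rule $(u,a)(w,b)=(u+w,a+b+\omega(u,w))$ makes $R^2\times R/A$ a group, and $[u]\mapsto(u,0)$ is a homomorphism. It sends the word of $\gamma$ to $(0,\area(\gamma))$, so the word determines the area modulo $A$. We write $t(u,w)=[u][w][u+w]^{-1}$ for the word of a triangle. Directly from the relations,
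\begin{equation}\label{eq:split}
t(u,w+w')=t(u,w)\,t(u+w,w')\quad\text{if }\omega(w,w')=0.
\end{equation}

\begin{lemma}\label{lemma:equiv}
Let $\gamma$ be a loop of length $m$ in $R^2$, and let $Q\subset\R^2$ be any polygon with $m$ vertices. The following conditions are equivalent.
\begin{enumerate}
\item $\gamma$ is $A$-fillable.
\item $\gamma$ can be reduced to a point by inserting and deleting vertices which form with their two neighbors a triangle with area in $A$.
\item There are a rectilinear triangulation of $Q$ and a map from its vertices to $R^2$ such that the boundary vertices are those of $Q$ and are mapped to $\gamma$, every interior edge has an interior endpoint, and the image of every triangle has area in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations, together with $[0]=1$, present $G_A(R)$ as a monoid. Applying one of them is a move as in (2), so (1) implies (2).

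Let $X$ be the simplicial complex whose vertices are the points of $R^2$, whose edges are all pairs, and whose triangles are the triples with area in $A$. If (2) holds, the simplicial map $\partial Q\to X$ given by $\gamma$ extends continuously to $Q$. Triangulate $Q$ by diagonals and subdivide barycentrically, leaving $\partial Q$ undivided. The relative simplicial approximation theorem \cite{Zeeman} says that, after enough further subdivisions of this kind, there is a simplicial map to $X$ with the same boundary values. This is (3).

Finally, in any cell decomposition of a disc the boundary word is a product of conjugates of the words of the cells. Hence (3) implies (1).
\end{proof}

The proof also shows that a $p$-adic $n$-equidissection at $\sigma$ exists if and only if $\sigma(P)$ is $n^{-1}\sigma(\area(P))\Zp$-fillable over $\Qpbar$. This condition, like $\Spec(P)$, is invariant under affine maps defined over $K$, so we may normalize $\area(P)$ as we wish.

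\begin{proposition}\label{prop:necessary}
If $n\in\Spec(P)$, then $P$ has a $p$-adic $n$-equidissection for every $p$ and $\sigma$.
\end{proposition}

\begin{proof}
Normalize $\area(P)=n$. The equidissection is a cell decomposition of a disc. Each cell is a triangle of area $1$, possibly with extra vertices on its sides, so its word is trivial in $G_\Z(\R)$. Hence $P$ is $\Z$-fillable over $\R$. Only finitely many relations are used, so $P$ is $\Z$-fillable over a finitely generated $K$-algebra $R\subset\R$. By the Nullstellensatz, $\sigma$ extends to a ring homomorphism $R\to\Qpbar$, which preserves the relations.
\end{proof}

The next lemma will let us treat all places above a prime at the same time.

\begin{lemma}\label{lemma:product}
Let $A$ be a common subring of $R_1$ and $R_2$, embedded diagonally in $R=R_1\times R_2$. If the two components of a loop in $R^2$ are $A$-fillable and have the same area, then the loop is $A$-fillable over $R$.
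\end{lemma}

\begin{proof}
The inclusions of the factors give homomorphisms $\iota_i:G_0(R_i)\to G_A(R)$ with commuting images, and $[(u_1,u_2)]=\iota_1[u_1]\,\iota_2[u_2]$. If $\omega(u_1,w_1)=\omega(u_2,w_2)=a\in A$, then
\[\iota_1t(u_1,w_1)=\big(\iota_2t(u_2,w_2)\big)^{-1}.\]
So this element depends only on $a$. Call it $c(a)$. It is central because it lies in both images, and it is additive in $a$ by \eqref{eq:split}. In $G_0(R_i)$, the word of the $i$-th component is a product of conjugates of elements $t(u,w)^{\pm1}$ with $\omega(u,w)\in A$. Hence the word of the loop is $c(a)c(a)^{-1}$, where $a$ is the common area.
\end{proof}

\section{Fillings in the $p$-adic symplectic plane}\label{sec:padic}

\subsection{A necessary condition}
The ultrametric inequality allows us to eliminate all interior vertices.

\begin{proposition}\label{prop:diagonals}
Let $p$ be a prime number. If a loop in $(\Qpbar)^2$ is $\Zp$-fillable, then it has a diagonal triangulation all of whose triangles have integral area.
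\end{proposition}

\begin{proof}
We regard the conclusion as true for loops of length at most $2$, and check that the moves of Lemma \ref{lemma:equiv}(2) preserve it. For an insertion we just add a triangle.

Suppose that we delete a vertex $q$. Let $q+a_0,\ldots,q+a_k$ be its neighbors in the given triangulation, in order. All the numbers $\omega(a_j,a_{j+1})$, with indices modulo $k+1$, are integral. It suffices to triangulate the loop $(a_0,\ldots,a_k)$ with integral areas. This is trivial if $k=1$ or if all the vectors vanish. Otherwise choose $a_j$ of maximal norm. The identity
\[\omega(a_{j-1},a_{j+1})\,a_j=\omega(a_j,a_{j+1})\,a_{j-1}+\omega(a_{j-1},a_j)\,a_{j+1}\]
shows that $\omega(a_{j-1},a_{j+1})$ is integral. So the triangle $(a_{j-1},a_j,a_{j+1})$ has integral area, and we can remove $a_j$ and continue by induction.
\end{proof}

\subsection{Sufficient conditions}
Over an extension of $\Qp$, an integral area need not lie in $\Zp$. To cancel such areas against each other we must move a triangle without changing its word.

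\begin{lemma}\label{lemma:moves}
Let $A$ be a subring of a field $F$, let $\theta\in F\setminus\{0,1,-1\}$, and let
\[A_\theta=A\big[(1+1/\theta)^2,(1-1/\theta)^2\big].\]
If $\omega(u,w)=\theta$, then $t(u,w)$ commutes with $[u/\theta]$ in $G_A(F)$, and
\[t(u,w)=t(u,w+au/\theta)=t(u+aw/\theta,w)\quad\text{for all }a\in A_\theta.\]
\end{lemma}

\begin{proof}
For any vectors $u,w,z$ with $\omega(u,z),\omega(w,z)\in A$, the element $[z]$ commutes with $[u]$, $[w]$ and $[u+w]$, and therefore
\begin{equation}\label{eq:move}
t(u,w+z)=t(u,w)=t(u+z,w).
\end{equation}
This proves the first claim, and the second one for $a\in A$.

Consider the group of all $g\in\SL_2(F)$ such that $t((u,w)g)=t(u,w)$ for every basis with $\omega(u,w)=\theta$. Let $\lambda=1\pm1/\theta$. Both steps $(u,w)\to(u,\lambda w)\to(u/\lambda,\lambda w)$ are instances of \eqref{eq:move}, so this group contains the diagonal matrix with entries $\lambda^{-1},\lambda$. Conjugating by it or by its inverse multiplies the off-diagonal entry of an elementary matrix by $\lambda^2$. Hence the admissible values of $a$ form an additive group which contains $A$ and is stable under multiplication by $\lambda^2$.
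\end{proof}

\begin{proposition}\label{prop:local}
Let $p$ be a prime number. Let $F$ be a finite extension of $\Qp$, with ring of integers $\ocal$ and maximal ideal $\m$. Let $\gamma$ be a loop in $F^2$ with area in $\Zp$.
\begin{enumerate}
\item If $\gamma$ is $(\Zp+\m)$-fillable over $F$, then it is $\Zp$-fillable over $F$.
\item If $\gamma$ lies in $\ocal^2$, then it is $\Zp$-fillable over $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
For part (1) we take $A=\Zp$. Let $\theta\in\m\setminus\{0\}$ generate $F$ over $\Qp$. The ring $A_\theta$ contains an element $\lambda\notin\ocal$. The non-leading coefficients of the minimal polynomial of $1/\lambda$ lie in $p\Zp$, so $1\in p\Zp[\lambda]$ and $\Qp\subset A_\theta$. Since also $4/\theta\in A_\theta$, we have $A_\theta=F$. Elementary matrices generate $\SL_2(F)$, so Lemma \ref{lemma:moves} shows that $t(u,w)$ is the same for all bases with $\omega(u,w)=\theta$, and that it is central.

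Every element of $\Zp+\m$ is the sum of an element of $\Zp$ and two such generators. Splitting $w$ proportionally and using \eqref{eq:split}, we find that whenever $\omega(u,w)=\theta\in\Zp+\m$, the element $t(u,w)=c(\theta)$ is central and depends only on $\theta$. The map $c$ is additive by \eqref{eq:split} and trivial on $\Zp$. By hypothesis the word of $\gamma$ is a product of conjugates of such elements, so it equals $c(\area(\gamma))=1$.

For part (2) we take $A=\Zp+\m$, which is enough by part (1). If the residue field $k$ is $\F_p$, then $A=\ocal$ and there is nothing to prove. Otherwise let $\theta$ be a unit whose residue generates $k$ over $\F_p$. The ring $A_\theta\subset\ocal$ contains $\m$ and an element whose residue generates $k$, namely $4/\theta$ if $p$ is odd and $(1+1/\theta)^2$ if $p=2$. Hence $A_\theta=\ocal$. Elementary matrices generate $\SL_2(\ocal)$, so $t(u,w)$ is the same for all bases of $\ocal^2$ with $\omega(u,w)=\theta$.

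By the normal basis theorem, every unit of $\ocal$ is a sum of such elements $\theta$. Moreover $t(u,w)=1$ if $\omega(u,w)\in\m$. Using \eqref{eq:split} again, we get $t(u,w)=c(\omega(u,w))$ for all $u,w\in\ocal^2$, where $c$ is additive on $\ocal$ and trivial on $A$. If $e_1,\ldots,e_m$ are the edge vectors of $\gamma$, its word is
\[\prod_{i=1}^{m-1}t(e_1+\cdots+e_i,e_{i+1})=c(\area(\gamma))=1.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:d}
Let $P$ be an algebraic polygon. The integers $n$ such that $P$ has a $p$-adic $n$-equidissection for all $p$ and $\sigma$ are the multiples of a positive integer $d(P)$.
\end{corollary}

\begin{proof}
Normalize $\area(P)=1$. The condition at $p$ depends only on $\ord_p(n)$, and it is preserved when $\ord_p(n)$ increases. If the vertices of $p^jP$ are integral at all places above $p$, it holds for $n=p^{2j}$ by Proposition \ref{prop:local}(2). Such a $j\ge0$ always exists, and $j=0$ works for almost all $p$.
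\end{proof}

\section{From $p$-adic to real equidissections}\label{sec:global}

When the ordinates of the vertices are fixed, all areas are linear in the abscissas. We will construct two decompositions of $P$ with the same ordinates. The first one comes from the $p$-adic equidissections: its areas are integers, but they may be negative. The second one is a true dissection with rational areas. Suitable linear combinations will be both integral and positive.

We will use the following \emph{tiling principle}. Suppose that $\partial P$ is the sum of the boundaries of some positively oriented triangles and trapezoids, and of some loops contained in straight lines. Then these triangles and trapezoids form a dissection of $P$. Indeed, by comparing winding numbers, their indicator functions add up to that of $P$ almost everywhere.

\subsection{The semigroup of trapezoids}
Let $L\subset\R$ be a number field and let
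\[V=\{(\alpha,\beta)\in L^2\mid\alpha+\beta\in\Q\}.\]
An element of $V$ is \emph{positive} if $\alpha,\beta>0$. Let $\mcal\subset V$ consist of $0$ and the positive pairs for which a trapezoid with bases $\alpha,\beta$ and height $1$ can be cut into triangles of integer area. Placing trapezoids side by side, we see that $\mcal$ is closed under addition.

\begin{lemma}\label{lemma:semigroup}
There is a positive integer $N$, depending only on $L$, with the following property. If $u\in V$ is positive and $g\in V\cap(N\ocal_L)^2$, then $Mu$ and $Mu+g$ belong to $\mcal$ for all sufficiently divisible positive integers $M$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:rational}, every positive element has a positive multiple in $\mcal$. So the group $\mcal-\mcal$ spans $V$ over $\Q$, and it contains $V\cap(N\ocal_L)^2$ for some $N$. Write $g=g_+-g_-$ with $g_\pm\in\mcal$. Choose $k$ such that $ku\in\mcal$ and $ku-g_-$ is positive, and then $j\ge1$ such that $j(ku-g_-)\in\mcal$. We have
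\[jku+g=j(ku-g_-)+(j-1)g_-+g_+\in\mcal,\]
so every multiple $M$ of $jk$ works.
\end{proof}

\subsection{Horizontal displacements of a triangulation}\label{sec:displacements}
Let $\tcal$ be a triangulation of $P$ with no horizontal edges, and let $y_w$ be the ordinate, or \emph{height}, of the vertex $w$. The \emph{sectors} at $w$ are the triangles which contain $w$ and, if $w\in\partial P$, the exterior of $P$. Each edge $e$ at $w$ has a left sector and a right sector.

A \emph{displacement} $\mathbf{x}$ assigns an abscissa $x_{\Delta,w}$ to each sector $\Delta$ at each vertex $w$, the exterior receiving the true abscissa of $w$. Each triangle is thereby replaced by one with the same heights. The two copies of an edge $e$ bound a possibly self-crossing trapezoid with horizontal bases, which we call the \emph{gap} of $e$. If $h_e>0$ is the height difference along $e$, the \emph{gap numbers} of $e$ are
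\[(x_{\mathrm{right},w}-x_{\mathrm{left},w})\,h_e\]
for its two endpoints $w$. Their sum is the area of the gap.

The boundaries of the displaced triangles and of the gaps add up to $\partial P$, plus one horizontal loop for each vertex. In particular their areas add up to $\area(P)$. The area of a displaced triangle $\Delta$ is
\begin{equation}\label{eq:flux}
\sum_{e=ww'}\mu_{\Delta,e}\,(y_{w'}-y_w),\qquad\text{where }\mu_{\Delta,e}=x_{\Delta,w}+x_{\Delta,w'},
\end{equation}
and the sum is over its counterclockwise edges. Over any ring in which $2$ is invertible, the three numbers $\mu_{\Delta,e}$ can be prescribed freely and they determine the three abscissas. Changing one of them transfers area between $\Delta$ and the gap of $e$, and changes no other area. The gap of $e$ has area zero when the two copies of $e$ have the same midpoint, as in the finite elements of Crouzeix and Raviart \cite{CroRav}.

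A vertex of $P$ is a \emph{peak} if its exterior sector contains both horizontal directions. If $w$ is not a peak, define $\rho_w(\Delta)$ to be $-1$ or $1$ if the sector $\Delta$ contains the left or the right horizontal direction, respectively, and otherwise to be the abscissa of its unit bisector. Then
\begin{equation}\label{eq:order}
\rho_w(\mathrm{left})<\rho_w(\mathrm{right})\quad\text{for every edge at }w.
\end{equation}
So all the gaps at $w$ can be opened at the same time. This is impossible at a peak, and peaks will need a separate treatment.

\subsection{Construction of the equidissections}

\begin{theorem}\label{thm:sufficient}
Let $P$ be an algebraic polygon and let $d=d(P)$. Then $jd\in\Spec(P)$ for all sufficiently large integers $j$.
\end{theorem}

\begin{proof}
We may assume that $\area(P)=d$ and, after a shear, that the vertices have distinct heights.

\smallskip\emph{Step 1: the field.} At a finite place $v$ of $K$, above $p$, the loop $P$ is $\Zp$-fillable over a finite extension $F_v$ of $K_v$. By Proposition \ref{prop:local}(2) we can take $F_v=K_v$ except at finitely many $v$. By weak approximation and Krasner's lemma there is a polynomial $f\in K[X]$ with a real root such that $K_v[X]/(f)$ is a product of copies of $F_v$ for each exceptional $v$. Let $L\subset\R$ be a number field, different from $\Q$, which contains $K$ and this root. Then $P$ is $\Zp$-fillable over every $p$-adic completion of $L$. By Lemma \ref{lemma:product} it is $\Zp$-fillable over $L_p=L\otimes\Qp$ for every $p$. Let $N$ be given by Lemma \ref{lemma:semigroup}.

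\smallskip\emph{Step 2: two fans at each peak.} Take a peak as origin, and call $x/y$ the slope of a ray from it. Let $s_0>s_0-c$ be the slopes of its two sides. Write $c=\sigma_0+\cdots+\sigma_{k-1}$, where $k$ is even, the $\sigma_i\in L$ are positive and span $L$ over $\Q$, and $\sigma_{2i}=\sigma_{2i+1}$. Define
\[s_{i+1}=s_i-\sigma_i,\qquad H_{i+1}=\frac1{b_i\sigma_iH_i},\qquad a_i=H_i\cdot(s_i,1).\]
Here $H_0\in L$ is small, with the sign for which $a_0$ lies on a side of $P$, and the $b_i$ are distinct primes, chosen successively so large that all $H_i$ are small. The triangles $(0,a_i,a_{i+1})$ have areas $1/b_i$ and cover the corner. We call them the \emph{real fan}.

Choose integers $n_i$ with $n_{2i}b_{2i}+n_{2i+1}b_{2i+1}=2$. Keeping $s_0$ and the heights $H_i$, replace each slope difference $\sigma_i$ by $n_ib_i\sigma_i$. The sum is still $c$, so $a_0$ and $a_k$ do not move, and the triangles now have the integer areas $n_i$. We call them the \emph{integral fan}.

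Removing the real fans from $P$ leaves a polygon $P'$, say with $m'$ vertices. We can arrange that these have distinct heights. Using the points of the integral fans instead, we obtain a loop $\gamma$ in $L^2$ with the same heights as $P'$. It differs from $P$ by triangles of integer area. Hence $\area(\gamma)\in\Z$, and $\gamma$ is $\Zp$-fillable over every $L_p$.

\smallskip\emph{Step 3: the triangulation.} Let $S$ be a finite set of primes which contains all primes up to $m'+5$ and all prime factors of $N$, and such that $\gamma$ has $S$-integral coordinates. Put $L_S=\prod_{p\in S}L_p$ and $\Z_S=\prod_{p\in S}\Zp$. In $G_{\Z_S}(L_S)$ the word of $\gamma$ is the product of the words of its components, so it is trivial. Lemma \ref{lemma:equiv}(3) gives a triangulation $\tcal'$ of $P'$ and points $(\xi_w,\eta_w)\in(L_S)^2$, equal to those of $\gamma$ on the boundary, for which all triangles have area in $\Z_S$. We move the interior vertices of $\tcal'$ slightly so that all real heights are distinct. Adding the real fans gives a triangulation $\tcal$ of $P$. From now on ``left'', ``right'' and $\rho_w$ refer to $\tcal$.

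Now apply the shear $(x,y)\mapsto(x,y+\varepsilon x)$, with $\varepsilon\in\Z[1/2]$ small, to $P$, to the integral fans, to $\gamma$ and to the points $(\xi_w,\eta_w)$. We keep the same notation. After excluding finitely many $\varepsilon$, the following holds for every edge $ww'$ of $\tcal'$ at every place of $L$ above $S$:
\begin{equation}\label{eq:generic}
\eta_w\ne\eta_{w'}\quad\text{or}\quad\xi_w=\xi_{w'}.
\end{equation}
For the peaks and the boundary vertices of $\tcal'$, we let $y_w\in L$ be the height in the sheared $P$ and $\gamma$, respectively. It is close to the height in $\tcal$. Since $\varepsilon$ is rational, the numbers $H_i$ and $c$ of each peak also change only slightly as elements of $L\otimes\R$.

\smallskip\emph{Step 4: the remaining heights.} Every planar graph has a vertex of degree at most $5$. So we can order the vertices of $\tcal'$, starting with those on the boundary, in such a way that each interior vertex has at most $m'+5$ earlier neighbors. In this order, we choose for each interior vertex $w$ an $S$-integer $y_w\in L$, different from the previous ones, such that:
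\begin{itemize}
\item in $\R$, it is close to the height of $w$ in $\tcal$;
\item in $L_S$, it is close to $\eta_w$;
\item modulo each prime $\q$ of $L$ not above $S$, it is congruent to the height of at most one earlier neighbor.
\end{itemize}
The last condition is automatic except at the finitely many $\q$ where two earlier neighbors have congruent heights. There we prescribe a residue different from those of all earlier neighbors, which exists because the residue field has more than $m'+5$ elements. The choice is possible by the strong approximation theorem \cite[Section 15]{Cassels}, which says that $L$ is dense in its adeles with any one place omitted. We omit an archimedean place other than the given embedding in $\R$.

For each such $\q$, \emph{any two triangles of $\tcal'$ are connected by a chain which crosses only edges $e$ with $h_e$ a unit at $\q$.} Otherwise consider the interior edges which separate one connected class of triangles from the rest. An even number of them meet at each interior vertex, and each of them has an interior endpoint. The last such endpoint is congruent in height to two earlier neighbors, a contradiction.

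All displacements below are taken with these heights $y_w$.

\smallskip\emph{Step 5: an integral displacement.} We place the fan triangles as in the integral fans. On $\tcal'$ we take $\mu_{\Delta,e}=\mu_e$ independent of $\Delta$, and for a boundary edge of $\tcal'$ we fix $\mu_e$ to be the value given by $\gamma$. Then all gaps have area zero, and the edges which end at a peak have both gap numbers equal to zero. We claim that the remaining $\mu_e\in L$ can be chosen so that
\begin{equation}\label{eq:integral}
\text{all triangles have area in }\Z\text{, and all gap numbers lie in }N\ocal_L.
\end{equation}
This asks that the image of an affine map between finite-dimensional $\Q$-vector spaces meet a finitely generated subgroup. Dividing by the image of the linear part, it asks that one vector lie in a finitely generated subgroup $\Lambda$. This holds if the vector lies in $\Lambda\otimes\Zp$ for every $p$. So it suffices to solve \eqref{eq:integral}, tensored with $\Zp$, for one prime at a time.

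Suppose that $p\notin S$, and fix a triangle $\Delta_0$ of $\tcal'$. For each $\q$ above $p$, Step 4 gives a spanning tree of the dual graph on whose edges $h_e$ is a unit. Solving \eqref{eq:flux} from the leaves, we find $\q$-integral $\mu_e$ for which all triangles of $\tcal'$ other than $\Delta_0$ have area $0$. Then $\Delta_0$ has area $\area(\gamma)\in\Z$. These areas are the same for all $\q$ above $p$. The gap numbers are integral and $N$ is a unit, so we have a solution.

For the primes in $S$, let $\delta_w=y_w-\eta_w\in L_S$, which vanishes on the boundary. For $e=ww'$ put
\[\mu_e=\xi_w+\xi_{w'}+(\delta_w+\delta_{w'})\frac{\xi_{w'}-\xi_w}{y_{w'}-y_w}.\]
Around a triangle we have $\sum(\xi_w+\xi_{w'})(y_{w'}-y_w)=-\sum(y_w+y_{w'})(\xi_{w'}-\xi_w)$. Hence the area \eqref{eq:flux} equals $-\sum(\eta_w+\eta_{w'})(\xi_{w'}-\xi_w)$. This is the area of the triangle with vertices $(\xi_w,\eta_w)$, which lies in $\Z_S$. By \eqref{eq:generic}, the last term of $\mu_e$ tends to $0$ with the $\delta_w$. Therefore $x_{\Delta,w}$ tends to $\xi_w$ and the gap numbers tend to $0$. They lie in $N\ocal_L\otimes\Z_S$ if the approximation in Step 4 is close enough.

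This proves the claim. Let $\mathbf{x}^0$ be the resulting displacement.

\smallskip\emph{Step 6: a positive displacement.} At a peak, before the shear, the numbers $1/(H_iH_{i+1})=b_i\sigma_i$ spanned $L$ and their combination with coefficients $1/b_i$ was $c$. By the last sentence of Step 3, for a small rational $A>0$ there are rationals $A_i$ close to $1/b_i$ such that the new values satisfy
\[c=\sum_{i=0}^{k-1}\frac{A_i}{H_iH_{i+1}}+\sum_{i=0}^k\frac{A}{H_i^2}.\]
Draw rays from the peak with successive slope differences $A/H_0^2$, $A_0/(H_0H_1)$, $A/H_1^2$, and so on. This places the fan triangles near their positions in $\tcal$, with areas $A_i$. The gaps of the edges at the peak are triangles of area $A$.

At any other vertex $w$ at most two abscissas have been prescribed so far. If there are two, they belong to the left and right sectors of one edge, they are close to each other, and they are in the correct order. Extend the prescribed values to all sectors at $w$ by an increasing affine function of $\rho_w$ with values near the abscissa of $w$ in $\tcal$, and approximate the new values by elements of $L$. By \eqref{eq:order}, all gap numbers are now positive, except those at the peaks. All triangles have positive area, because they are close to those of $\tcal$.

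The triangles of $\tcal'$ and the gaps of its edges have rational total area, and they form a connected graph under adjacency. By small changes of the $\mu_{\Delta,e}$ in $L$, along a spanning tree of this graph, we make each of their areas rational while keeping the strict inequalities. Let $\mathbf{x}^+$ be the resulting displacement.

\smallskip\emph{Step 7: conclusion.} For each edge $e$ of $\tcal'$ let $u_e$ and $g_e$ be its pairs of gap numbers in $\mathbf{x}^+$ and $\mathbf{x}^0$. By Lemma \ref{lemma:semigroup} there is a positive integer $M$ such that $Mu_e$ and $Mu_e+g_e$ lie in $\mcal$ for all $e$, and such that $M$ is a common denominator of all the areas in $\mathbf{x}^+$.

Write $j=lM+r$ with $0\le r<M$, and suppose that $l\ge M$ is large. Then $lM\mathbf{x}^++r\mathbf{x}^0$ is a displacement for the image of $P$ under $(x,y)\mapsto(jx,y)$, which has area $jd$. Its triangles have positive integer areas, and so do its triangular gaps at the peaks. Every other gap has gap numbers
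\[lMu_e+rg_e=(l-r)Mu_e+r(Mu_e+g_e)\in\mcal,\]
so it is a trapezoid which can be cut into triangles of integer area. By the tiling principle, the stretched polygon is dissected into triangles of integer area, and hence into $jd$ triangles of area $1$.
\end{proof}

\subsection{Proofs of the main results}
Theorem \ref{thm:main} is the combination of Corollary \ref{cor:d}, Proposition \ref{prop:necessary} and Theorem \ref{thm:sufficient}.

\begin{proof}[Proof of Theorem \ref{thm:value}]
By Proposition \ref{prop:diagonals}, $d_0(P)$ divides $d(P)$. Fix a place of $K$ above $p$. If we normalize $\area(P)=p\,d_0(P)$, some diagonal triangulation has all its areas in $\m$, so $P$ is $\Zp$-fillable at this place by Proposition \ref{prop:local}(1). Hence $\ord_p d(P)\le\ord_p d_0(P)+1$. If the residue field is $\F_p$, then $\ocal=\Zp+\m$ and the same argument applies with $\area(P)=d_0(P)$. This proves (1), and (2) is the case $K=\Q$.
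\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trapezoid}]
Let $\alpha=n/(1+a)$. Normalized to have area $n$, the trapezoid has vertices $(0,0)$, $(\alpha,0)$, $(n-\alpha,1)$, $(0,1)$. If $\alpha$ is an algebraic integer, then $d(T(a))$ divides $n$ by Proposition \ref{prop:local}(2). The converse follows from Proposition \ref{prop:diagonals}, because both diagonal triangulations contain a triangle of area $\alpha$. Now apply Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Trapezoids and the archimedean places}\label{app:trap}

Here we prove the statement used in Lemma \ref{lemma:semigroup}. This appendix does not depend on the rest of the paper, apart from the tiling principle.

\begin{proposition}\label{prop:rational}
Let $\alpha,\beta>0$ be algebraic numbers with $\alpha+\beta\in\Q$. The trapezoid with vertices $(0,0),(\alpha,0),(\beta,1),(0,1)$ can be cut into triangles of rational area.
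\end{proposition}

\subsection{Trapezoids in the complex symplectic plane}
Let $\omega=\dd x\wedge\dd y$ on $\C^2$. A smooth map $f:[0,1]^2\to\C^2$ is \emph{positive} if $f^*\omega=J\,\dd s\wedge\dd t$ with $J$ real and positive. The approximation by shears in the next proof is an idea from Anders\'en--Lempert theory \cite{AndLem,Forstneric}.

\begin{lemma}\label{lemma:complex}
Let $\alpha\ne\beta$ be nonzero complex numbers with $\alpha+\beta=2$, and let $\ell(y)=\alpha+(\beta-\alpha)y$. There is a smooth $f:[0,1]^2\to\C^2$ with $f^*\omega=\dd s\wedge\dd t$ which sends the sides $s=0$, $s=1$, $t=0$, $t=1$ into the lines $x=0$, $x=\ell(y)$, $y=0$, $y=1$, respectively. If $\alpha,\beta>0$, then $f$ can be taken real.
\end{lemma}

\begin{proof}
Let $E(y)=\alpha y+(\beta-\alpha)y^2/2$. Its inverse function
\[h(y)=\frac{\sqrt{\alpha^2+2(\beta-\alpha)y}-\alpha}{\beta-\alpha}\]
has one branch point $y_*$ in $\C$, and $y_*\ne0,1$. We take the branch with $h(0)=0$. Deform $[0,1]$ into an arc $\Gamma$ which avoids $y_*$, by a compactly supported isotopy of $\C$ that is the identity near $0$ and $1$. Continuing along $\Gamma$, the square root takes the value $\pm\beta$ at $y=1$. After pushing $\Gamma$ once across $y_*$ if necessary, the sign is $+$ and $h(1)=1$. For a simply connected neighborhood $W$ of $\Gamma$ which avoids $y_*$, the map
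\[\Phi(x,y)=\big(\ell(h(y))\,x,\;h(y)\big)\]
is injective and holomorphic on $\C\times W$ and preserves $\omega$. It sends $x=0$, $x=1$, $y=0$, $y=1$ into the four required lines. If $\alpha,\beta>0$ we take $\Gamma=[0,1]$ and $f=\Phi$. In general we need three steps.

\smallskip\emph{Step 1: there is a positive map $f_0$ whose sides are $\{0\}\times\Gamma$, $\{1\}\times\Gamma$, $[0,1]\times\{0\}$ and $[0,1]\times\{1\}$.} Let $v_\tau:\C\to\C$, $0\le\tau\le1$, be the vector field of the isotopy, and let $\Gamma_\tau(t)$ be the moving arc. Identify $\C^2$ with the real cotangent bundle of $\C$ through the form $\im(x\,\dd y)$. Half of the conormal bundle of $\Gamma_\tau$ is parametrized by
\[N_\tau(s,t)=\big(s/\Gamma_\tau'(t),\,\Gamma_\tau(t)\big),\qquad s\ge0,\]
and $N_\tau^*\omega=\dd s\wedge\dd t$. The Hamiltonian $\im(xv_\tau(y))$ generates the cotangent lift of the isotopy, which carries each of these oriented surfaces to the later ones.

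Let $\chi$ be a smooth function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $\psi^r$ be the Hamiltonian flow of $\chi(|x|/r)\im(xv_\tau(y))$ from time $\tau$ to time $\tau'$. It preserves $\im\omega$ and equals the cotangent lift near $x=0$. It is the identity for $|x|\ge r$ and near $y=0,1$. By compactness there is $\delta>0$ such that $\psi^1\circ N_\tau$ is positive whenever $|\tau'-\tau|\le\delta$. The same $\delta$ works for every $r>0$, because $\psi^r$ is conjugate to $\psi^1$ by $(x,y)\mapsto(rx,y)$.

Suppose that a positive map parametrizes, for $s\le s_0$, a neighborhood of the edge $x=0$ of $N_\tau$. Compose it on that strip with $\psi^r$, where $r$ is smaller than the minimum of $|x|$ on $s=s_0$. We obtain a positive map with the same property for $\tau'$ and a smaller $s_0$, and with the other three sides unchanged. Starting from $(s,t)\mapsto(s,t)$, we reach $\tau=1$ in finitely many steps. The side $s=1$ is treated in the same way, using $x-1$ and the other half of the conormal bundle.

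\smallskip\emph{Step 2: extension of $\Phi$.} By Runge's theorem there are polynomials $h_k$ with $k(h_k-h)\to0$ locally uniformly on $W$. The polynomial maps
\[\Psi_k(x,y)=\big(k(E(Y)-y),\,Y\big),\qquad Y=h_k(y)+x/k,\]
preserve $\omega$ and converge to $\Phi$ locally uniformly on $\C\times W$. Let $U$ be a simply connected, relatively compact neighborhood of $[0,1]\times\Gamma$ in $\C\times W$. Near $\overline U$ the maps $\Phi^{-1}\circ\Psi_k$ preserve $\im\omega$ and tend to the identity with all derivatives. So, in real Darboux coordinates $(X,\Xi)$ for $\im\omega$, they are given by
\[X'=X+\partial_{\Xi'}S_k(X,\Xi'),\qquad \Xi=\Xi'+\partial_XS_k(X,\Xi'),\]
with generating functions $S_k$ which tend to $0$ with all derivatives.

Multiply $S_k$ by a fixed smooth function which is $0$ near $[0,1]\times\Gamma$ and $1$ outside a compact subset of $U$. Let $\phi_k$ be the map generated by the product. For large $k$, the map $\Theta_k$ given by $\Phi\circ\phi_k$ on $U$ and by $\Psi_k$ elsewhere is smooth on $\C^2$. It preserves $\im\omega$, it equals $\Phi$ near $[0,1]\times\Gamma$, and $\Theta_k^*\omega\to\omega$ uniformly. Hence $\Theta_k\circ f_0$ is positive for large $k$, and its sides lie in the required lines.

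\smallskip\emph{Step 3: normalization.} By Stokes' theorem the Jacobian $J$ of this map has integral $\int_0^1\ell(y)\,\dd y=1$. The map
\[(s,t)\mapsto\left(\frac{\int_0^sJ(s',t)\,\dd s'}{\int_0^1J(s',t)\,\dd s'},\ \int_0^t\!\!\int_0^1J(s',t')\,\dd s'\,\dd t'\right)\]
is a diffeomorphism of the square which preserves each side and has Jacobian $J$. Composing with its inverse gives $f$.
\end{proof}

\subsection{Quadrilaterals over a number field}
Let $L\ne\Q$ be a number field. For each archimedean place $v$ fix a corresponding embedding $z\mapsto z_v$ and a number $\zeta_v\in(0,1)$, with all the $\zeta_v$ distinct.

\begin{lemma}\label{lemma:kite}
There is $\varepsilon>0$ with the following property. Let $B,C,D\in L^2$. Suppose that $z=\omega(B,C)$ generates $L$, that $\omega(C,D)=1-z$, and that $|z_v-\zeta_v|<\varepsilon$ and $|\omega(B,D)_v|\le7$ for all $v$. Then the loop $(0,B,C,D)$ is a sum of boundaries of triangles in $L^2$ with non-negative rational areas.
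\end{lemma}

\begin{proof}
Using $\SL_2(L)$ we may assume that $C=(1,0)$. Given rationals $0=s_0<\cdots<s_k=1$ and $\theta_j\in[0,1]$, define points $B_j=(x_j,y_j)$ by $B_0=B$ and
\[y_j=s_j-z,\qquad \frac{x_j}{y_j}-\frac{x_{j+1}}{y_{j+1}}=\theta_j\left(\frac1{y_j}-\frac1{y_{j+1}}\right).\]
The triangles $(0,B_j,B_{j+1})$ and $(B_j,C,B_{j+1})$ have areas $\theta_j(s_{j+1}-s_j)$ and $(1-\theta_j)(s_{j+1}-s_j)$. Their boundaries add up to $(0,B,C,B_k)$. We have $B_k=D$ exactly when the right-hand sides of the last equation add up to $\kappa=\omega(B,D)/(z^2-z)$. So it suffices to write $\kappa$ as a rational convex combination of the numbers
\[\frac1{s-z}-\frac1{s'-z},\qquad s,s'\in\Q,\quad 0\le s\le s'\le1.\]
Since all these numbers are in $L$, a real convex combination in $L\otimes\R$ is enough.

If there is none, some linear form $\varphi(\xi)=\sum_v\re(c_v\xi_v)$, with $c_v$ real at the real places and $\max|c_v|=1$, is at most $\varphi(\kappa)$ on all these numbers. Put $g(s)=\varphi(1/(s-z))$. For small $\varepsilon$, the numbers $\varphi(\kappa)$, $g(0)$ and $g(1)$ are bounded in terms of the $\zeta_v$ alone. Taking $s=0$ or $s'=1$, we see that the same is true of $g$ on $\Q\cap[0,1]$.

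Choose $v$ with $|c_v|=1$. For $s$ near $\zeta_v$, the terms of $g(s)$ from the other places are bounded. If $v$ is real, its own term is unbounded. If $v$ is complex, then $0<|\im z_v|<\varepsilon$, and its term has absolute value greater than $1/(2\varepsilon)$ at one of the points $s=\re z_v\pm\im z_v$, hence at nearby rationals. For small $\varepsilon$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rational}]
We may assume that $\alpha+\beta=2$ and that $\alpha$ is irrational. Choose $\eta\in\Q(\alpha)$ which is positive, but negative under all other real embeddings, and let $L=\Q(\alpha,\sqrt\eta)\subset\R$. Every real embedding of $L$ fixes $\alpha$. Applying Lemma \ref{lemma:complex} at each archimedean place, we get a smooth map $f:[0,1]^2\to(L\otimes\R)^2$ with Jacobian $1$, which sends the sides of the square into the four lines of the trapezoid.

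Divide the square into $k^2$ equal cells. The images of the corners and edge midpoints of a cell form an octagon. Replacing the image of an edge of the grid by its two chords changes $\int x\,\dd y$ by $O(k^{-3})$, and does not change it for boundary edges. At every place, the images of the endpoints of the edge are at distance of order $1/k$. So we can cancel the error by moving the image of the midpoint by $O(k^{-2})$. Now each octagon has area exactly $2/k^2$.

Approximate all the vertices by points of $L^2$, keeping the boundary vertices on their lines. The errors in the areas are small, lie in $L$, and add up to zero. We remove them by small moves in $L^2$ of the midpoints along a spanning tree of the grid of cells. By the tiling principle, it is now enough to write each octagon as a sum of triangles with non-negative rational areas.

Fix an octagon. Take as origin a point of $L^2$ very close to the image of the center of its cell, and apply a rational linear map of determinant $4k^2$. Let $w_1,\ldots,w_8$ be the resulting vertices and let $a_i=\omega(w_i,w_{i+1})$. Then $\sum a_i=8$. At every place, and uniformly in the cell, $a_i$ tends to $1$ and $\omega(w_{i-1},w_{i+1})$ tends to $1$ or $2$ as $k\to\infty$.

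Choose $z_1\in L$ close to $(\zeta_v)_v$, and define cyclically
\[z_{i+1}=z_i+a_i-1,\qquad\lambda_i=(1-z_i)/a_i,\qquad B_i=(1-\lambda_i)w_i+\lambda_iw_{i+1}.\]
By avoiding finitely many translates of proper subfields, we can assume that every $z_i$ generates $L$. Up to loops contained in lines, the octagon is the sum of the quadrilaterals $(0,B_{i-1},w_i,B_i)$, and
\[\omega(B_{i-1},w_i)=z_i,\qquad\omega(w_i,B_i)=1-z_i.\]
For large $k$, at every place $v$ the number $z_i$ is close to $\zeta_v$ and $|\lambda_i|,|1-\lambda_i|\le1$. Expanding gives $|\omega(B_{i-1},B_i)|\le2+3+2$. So Lemma \ref{lemma:kite} applies to each quadrilateral.
\end{proof}

\end{document}
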